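\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gout}{G_{\mathrm{out}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1. }}{\hfill$\Box$\par}

\begin{document}
\begin{frontmatter}
\title{Asymptotically Optimal Floor-Planning via Tight Placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em floor-plan} represents a plane graph by a partition of a rectangle into rectilinear modules. Liao, Lu, and Yen showed that every $n$-node plane triangulation has a floor-plan of I-, L-, and T-modules with area at most $(n-1)\times\floor{\frac{2n+1}{3}}$, and asked whether this bound is optimal. Using {\em tight placements} of planar networks, we give a polynomial-time algorithm whose floor-plans have the same three module types and have height plus width at most $\frac{4n}{3}+O(n^{12/13})$. The area thus drops from about $\frac23n^2$ to $(\frac49+o(1))n^2$. The constants $\frac43$ and $\frac49$ are best possible, even for modules of arbitrary shape.
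\end{abstract}
\end{frontmatter}

\section{Introduction}
{\em Floor-planning} is the stage of VLSI design in which the chip area is divided among the components of a circuit. Formally, a {\em floor-plan} of a plane graph $G$ partitions a rectangle into rectilinear polygons with integral corners, called {\em modules}, one for each node. Two modules share a piece of boundary of positive length exactly when their nodes are adjacent, and the modules along the boundary of the rectangle are those of the exterior nodes. We study how small the rectangle can be when $G$ is an $n$-node plane triangulation.

Rectangular modules alone cannot represent a separating triangle~\cite{KK}. Yeap and Sarrafzadeh~\cite{YS} proved that two concave corners per module are always enough, and He~\cite{He} proved that unions of two rectangles are enough. Liao, Lu, and Yen~\cite{LLY} narrowed the shapes down to rectangles ({\em I-modules}), {\em L-modules}, and {\em T-modules}. The last type cannot be dropped~\cite{SS}.

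Liao et al.\ also bounded the area. Their linear-time algorithm uses a rectangle of size $(n-1)\times\floor{\frac{2n+1}{3}}$, while nested triangles require about $\frac{2n}{3}\times\frac{2n}{3}$. They left open whether the upper bound is worst-case optimal. Kurowski~\cite{Ku} later gave another simple linear-time algorithm, and Zhang and Sadasivam~\cite{ZS} improved the expected size while keeping the same worst-case bound. For polyline drawings, Bonichon, Le~Sa\"ec, and Mosbah~\cite{BLM} attained the optimal area of about $\frac49n^2$. For floor-plans of I-, L-, and T-modules, we know of no earlier improvement on the constant $\frac23$.

In this paper, we determine the optimal constant. Our result has two aspects.
\begin{itemize}
\item First, every plane triangulation has a floor-plan whose height and width sum to at most $\frac{4n}{3}+O(n^{12/13})$. The area is then at most $(\frac49+o(1))n^2$, which answers the question of~\cite{LLY} in the negative and asymptotically meets the lower bound given there.
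\item Second, these floor-plans use only I-, L-, and T-modules. More complicated modules therefore cannot improve the leading term of the worst-case area.
\end{itemize}
The improvement is asymptotic, and our running time is polynomial rather than linear.

We draw each node as at most two touching segments, and choose coordinates so that the segments cover every grid point. Several ingredients are classical. Contact systems of T-shapes are due to de~Fraysseix, Ossona de Mendez, and Rosenstiehl~\cite{FOR}, and Alam et al.~\cite{Alam} thickened them into cartograms. The view of a dissected rectangle as a flow goes back to Brooks et al.~\cite{BSST}, and our path-or-cut arguments follow Minty's theory of monotone networks~\cite{Minty}. Undoing edge contractions is the method by which Schnyder~\cite{Sch} built realizers. We also use the separators of Lipton and Tarjan~\cite{LT}.

Section~\ref{sec:tight} develops tight placements, and Section~\ref{sec:frame} relates them to triangulations. Section~\ref{sec:alg} gives the algorithm and its analysis. Section~\ref{sec:lower} compares the result with the lower bound, and Section~\ref{sec:end} lists what remains open.

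\section{Tight placement}
\label{sec:tight}
A {\em network} $N$ is a plane acyclic directed multigraph with at least one edge and with a unique source and a unique sink, both on the exterior face. We count the exterior face as two faces, the {\em bottom} and the {\em top}, one for each boundary path from source to sink. The dual of $N$, directed from bottom to top, is again a network.

We call the nodes of $N$ {\em vertical segments}, the faces {\em horizontal segments}, and the edges {\em rooms}. The source, sink, bottom, and top are the {\em walls}. The {\em contact graph} $Q(N)$ joins each vertical segment to the horizontal segments incident with it. It is a plane quadrangulation. Its exterior face is bounded by the walls, and each interior face is bounded by the four {\em sides} of a room. Rotation by a right angle exchanges the roles of $N$ and its dual and preserves $Q(N)$. Arguments by symmetry refer to such rotations.

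A {\em placement} assigns an integer coordinate to each segment. The {\em width} $w(e)$ of a room $e$ is the coordinate of its head minus that of its tail. Its {\em height} $h(e)$ is defined likewise in the dual. The {\em size} $(W,H)$ of the placement consists of the coordinate differences from source to sink and from bottom to top. The heights form a flow of value $H$ in $N$, and every integral flow arises in this way. The following facts are standard.

\begin{lemma}[see~\cite{RT,TT,FOP}]
\label{lem:standard}
Let $N$ be a network.
\begin{enumerate}
\item A directed path of $N$ and a directed path of its dual share at most one room.
\item If all widths and heights of a placement are positive, then the rooms, drawn as rectangles at the given coordinates, tile a $W\times H$ rectangle. The segments become line segments with disjoint relative interiors, whose union is the union of the room boundaries. Each end of a non-wall segment lies in the relative interior of a perpendicular segment. Two perpendicular segments touch exactly when they are adjacent in $Q(N)$.
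\end{enumerate}
\end{lemma}

A placement is {\em tight} if $\min\{w(e),h(e)\}=1$ for every room $e$. We say that $N$ {\em fits} $(\alpha,\beta)$ if it has a tight placement with $W\le\alpha$ and $H\le\beta$. Let $\sigma(N)$ be the minimum of $W+H$ over all tight placements. A tight placement attaining it is {\em optimal}.

When an old and a new placement are compared, $\Delta$ denotes the new value minus the old one. For a set $A$ of rooms, $\alpha(A)$ stands for $\sum_{e\in A}\alpha_e$.

\begin{lemma}
\label{lem:compare}
Suppose that two placements of $N$ satisfy $\Delta w(e)\ge0$ whenever $\Delta h(e)<0$. Let $(A,B)$ be a partition of the rooms with $\Delta w(e)\le\alpha_e$ for $e\in A$ and $\Delta h(e)\le\beta_e$ for $e\in B$. Then $\Delta W\le\alpha(A)$ or $\Delta H\le\beta(B)$, provided that all $\alpha_e$ and $\beta_e$ are nonnegative.
\end{lemma}
\begin{proof}
Let $R$ be the set of nodes reachable from the source by moving forward along rooms of $A$ and backward along rooms with $\Delta h<0$. If $R$ contains the sink, then summing along a simple path of this kind gives $\Delta W\le\alpha(A)$. Otherwise, all rooms leaving $R$ lie in $B$, and all rooms entering $R$ have $\Delta h\ge0$. Summing over this cut gives $\Delta H\le\beta(B)$.
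\end{proof}

\begin{lemma}
\label{lem:tight}
Every network $N$ has the following properties.
\begin{enumerate}
\item For each $M$, there is a sequence of tight placements that starts with $W>M$ and ends with $H>M$, in which any two consecutive members agree in all widths or in all heights.
\item $N$ fits $(\alpha,\beta)$ if and only if every tight placement has $W\le\alpha$ or $H\le\beta$.
\item Any tight placement can be compressed, without increasing $W$ or $H$, to a tight placement in which $W$ is less than the number of vertical segments and $H$ is less than the number of horizontal segments.
\item An optimal placement is computable in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Every room lies on a source--sink path, so some integral flow has $h\ge1$ everywhere. Among such flows of a fixed value, maximize $\sum_eh(e)$. The maximum is finite because $N$ is acyclic. Duality for minimum-cost flows gives integral node coordinates with $w\ge1$ everywhere and $w(e)=1$ whenever $h(e)>1$. Hence a tight placement exists.

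Given a tight placement, let $R$ be the set of nodes reachable from the source by moving forward along rooms of width one and backward along rooms of height more than one. If $R$ contains the sink, augment the flow by one along a simple path of this kind. All rooms on the path have width one, so the placement stays tight, and $H$ grows by one. Otherwise, decrease by one the coordinates of all nodes outside $R$. The rooms leaving $R$ had width at least two, and all rooms of the cut have height one. So the placement stays tight, and $W$ drops by one. Since $W\ge1$, repeating this step eventually gives $H>M$. The symmetric process, from the same initial placement, reaches $W>M$. Join the two sequences.

Statement 2. Consider any two tight placements. Each room has $\Delta w\le0$ or $\Delta h\le0$. If $\Delta h(e)<0$, then the old width of $e$ is one, so $\Delta w(e)\ge0$. Lemma~\ref{lem:compare} with zero bounds gives $\Delta W\le0$ or $\Delta H\le0$, which proves necessity. For sufficiency, use Statement~1 with $M\ge\max\{\alpha,\beta\}$. Some member with $H\le\beta$ is followed by a member with $W\le\alpha$. The two agree in $W$ or in $H$, so one of them satisfies both inequalities.

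Statement 3. Suppose that an integer between the coordinates of the source and the sink is used by no vertical segment. Decrease all larger coordinates of vertical segments by one. The affected rooms had width at least two and height one, so tightness is kept. Repeat as long as possible, and do the same in the dual.

Statement 4. Start the processes of Statement~1 from a compressed placement, with $M$ equal to the number of segments. The sequence has $O(M)$ members. By Statement~3 and the proof of Statement~2, one of them is optimal.
\end{proof}

To {\em substitute} a network $N_e$ into a room $e$ is to replace the edge $e$ by $N_e$, identifying the walls of $N_e$ with the sides of $e$. A tight placement of the result induces a tight placement of $N_e$ and a placement of $N$. The next lemma says that, when many networks are substituted at once, all but one of them are charged for a single dimension only.

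\begin{lemma}
\label{lem:many}
Let $Z$ be a nonempty set of rooms of $N$. Suppose that $N$ has a placement of size $(W,H)$ in which $\min\{w(e),h(e)\}$ is $0$ for $e\in Z$ and $1$ for $e\notin Z$. Obtain $N'$ by substituting into each $e\in Z$ a network that fits $(\alpha_e,\beta_e)$. Then
\[
\sigma(N')\le W+H+\max_{f\in Z}\Bigl(\alpha_f+\beta_f+\sum_{e\in Z\setminus\{f\}}\max\{\alpha_e,\beta_e\}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\alpha_e=\beta_e=0$ for $e\notin Z$. Regard the given placement as old, and the placement of $N$ induced by a tight placement of $N'$ as new. All new widths and heights are positive. If $\Delta h(e)<0$, then the old height exceeds one, so the old width is at most one and $\Delta w(e)\ge0$. Moreover, every room has $\Delta w(e)\le\alpha_e$ or $\Delta h(e)\le\beta_e$. For $e\in Z$, this follows from Lemma~\ref{lem:tight}(2). Thus each tight placement of $N'$ has a {\em valid} partition $(A,B)$, that is, one satisfying the hypothesis of Lemma~\ref{lem:compare}.

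Take the sequence of Lemma~\ref{lem:tight}(1) for $N'$ with $M$ large. Consecutive members have a common valid partition: if they agree in all widths, take $A=\{e:\Delta w(e)\le\alpha_e\}$, and otherwise argue symmetrically. Also, any two valid partitions for one placement are connected through valid partitions by moving one room at a time. We obtain a sequence of pairs, each consisting of a placement and a valid partition, in which a step either passes to the next placement or moves one room.

By Lemma~\ref{lem:compare}, each pair satisfies $\Delta H\le\beta(B)$ or $\Delta W\le\alpha(A)$. Since $M$ is large, the first pair satisfies the former and the last pair satisfies the latter. So a pair with partition $(A,B)$ and $\Delta H\le\beta(B)$ is followed by a pair with partition $(A',B')$ and $\Delta W\le\alpha(A')$. Their placements agree in $W$ or in $H$, so one of them has $\Delta W+\Delta H\le\alpha(A')+\beta(B)$. The lemma follows from $|A'\cap B|\le1$.
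\end{proof}

For a single large substitution we need a finer estimate. A segment is {\em exposed} to a room $f$ if it lies on a directed path through $f$, in $N$ or in its dual. The walls and the sides of $f$ are always exposed. Let $\rho(N,f)$ be the number of non-wall segments exposed to $f$.

\begin{lemma}
\label{lem:one}
Let $N$ have $\nu$ rooms, and obtain $N'$ by substituting $N^*$ into the room $f$. Then $\sigma(N')\le\sigma(N^*)+\rho(N,f)$, or $N'$ has a tight placement with $\min\{W,H\}\le\nu$.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be the size of an optimal placement of $N^*$. Let $\rho_1$ and $\rho_2$ count the vertical and the horizontal non-wall segments of $N$ exposed to $f$. It suffices to show that $N'$ fits $(\max\{\alpha+\rho_1,\nu\},\max\{\beta+\rho_2,\nu\})$. We check the criterion of Lemma~\ref{lem:tight}(2).

A tight placement of $N'$ induces a placement of $N$ with $w(f)\le\alpha$ or $h(f)\le\beta$. By symmetry, assume $w(f)\le\alpha$. If $H\le\nu$, we are done. Otherwise, decompose the flow in $N$ into $H>\nu$ directed source--sink paths. One of them avoids all rooms of height one, so all its rooms other than $f$ have width one. If this path contains $f$, then $W\le\alpha+\rho_1$. If not, then $W\le\nu$.
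\end{proof}

Our last tool is a local operation. Let $p$ and $q$ be distinct neighbors of a segment $s$ in $Q(N)$. To {\em split} $s$ along $p$ and $q$ is to cut $Q(N)$ open along the path $psq$. This replaces $s$ by two {\em halves}, both adjacent to $p$ and $q$, with a new room $e$ between them. If $s$ was a wall, the half on the exterior face is the new wall.

Say that $s$ is vertical. In $N$, the split expands the node $s$ into the edge $e$, which still needs a direction. Neither direction creates a directed cycle. Call a half {\em forcing} if it is not a wall and its old rooms are all incoming or all outgoing. The result is a network exactly when $e$ supplies each forcing half with the missing kind of room, and we then call the direction {\em legal}. A legal direction always exists, because two forcing halves are of opposite kinds.

After a split we may {\em bridge} $e$, that is, split $p$ along the two halves of $s$. This divides $e$ into two rooms by a new segment, the {\em bridge}, whose only neighbors are the two halves.

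\begin{lemma}
\label{lem:split}
Let $N$ be a network with a segment $s$ and a room $f$.
\begin{enumerate}
\item Consider a placement with nonnegative widths and heights. Split $s$ and give both halves the coordinate of $s$. The old rooms keep their widths and heights, and for some legal direction the new room has $\min\{w(e),h(e)\}=0$.
\item If $s$ is exposed to $f$, then any split of $s$ has a legal direction for which $\rho(N,f)$ grows by at most one. The total growth is still at most one if the new room is then bridged.
\item Suppose that a network with at most $t$ non-wall segments of each orientation is substituted into a room $e\ne f$. Then $\rho(N,f)$ grows by at most $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Let $s$ be vertical, so that $w(e)=0$. If a half is forcing, then $h(e)$ is the sum of the heights of its old rooms, by flow conservation. Otherwise both directions are legal, and one of them gives $h(e)\ge0$.

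Statement 2. By symmetry, let $s$ be vertical and precede $f$ on a directed path. Contracting $e$ maps directed paths to directed paths, so no old vertical segment becomes exposed. There are two cases.

Suppose that a non-wall half $s_2$ has only outgoing old rooms. Then $e$ is directed into $s_2$. In the dual, the old rooms at $s_2$ form a directed path with the same ends as $e$, so no old horizontal segment becomes exposed. The half $s_2$ is exposed only if $e$ and $f$ lie on a common directed path. The bridge is exposed only if they lie on a common directed dual path. By Lemma~\ref{lem:standard}(1), at most one of these holds.

Otherwise, $s$ is not a wall and both halves have incoming old rooms. Let $s_2$ be a half from which a directed path of old rooms leads through $f$. Directing $e$ into $s_2$ is legal and puts $e$ and $f$ on a common directed path. Then no directed dual path contains both. So no old horizontal segment becomes exposed, and the bridge is not exposed.

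Statement 3. Old segments keep their status. New vertical segments are exposed only if $e$ and $f$ lie on a common directed path, and new horizontal ones only if the same holds in the dual. Apply Lemma~\ref{lem:standard}(1).
\end{proof}

\section{Frame}
\label{sec:frame}
A {\em plane triangulation} is a simple plane graph all of whose faces, the exterior one included, are triangles. Let $G$ be a plane triangulation with $n\ge3$ nodes, of which $m=n-3$ are interior. A {\em frame} of $G$ is a network $N$ whose segments are distributed among the nodes of $G$ such that
\begin{itemize}
\item each node owns either one segment or two segments adjacent in $Q(N)$, and
\item contracting the edge within each such pair turns $Q(N)$ into the plane graph $G$, without parallel edges.
\end{itemize}
We identify the rooms of $N$ with the interior faces of $G$. On each face, exactly one node owns two of the four surrounding segments. It is the {\em pivot} of the face. By Euler's formula there are $2n-2$ segments, so exactly two nodes own only one segment. These nodes are {\em single}.

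For example, let $G$ have exterior nodes $a,b,c$ and one interior node $v$. Give the top and left walls to $a$ and the right wall to $c$. Give $v$ a horizontal segment from the left wall to the right wall. Give $b$ the bottom wall and a vertical segment from the bottom wall to the segment of $v$. We call this frame, or its mirror image, $N_4$. Its single nodes are $c$ and $v$, the pivot of its exterior face is $a$, and the pivot of the face $vbc$ is $b$.

\begin{lemma}
\label{lem:plan}
A tight placement of size $(W,H)$ of a frame of $G$ yields a floor-plan of $G$ with width $W+1$ and height $H+1$ that has only I-, L-, and T-modules.
\end{lemma}
\begin{proof}
Draw the tiling of Lemma~\ref{lem:standard}(2). Assign to each segment the grid points in its relative interior, and assign one corner of the rectangle to each wall, in cyclic order. By tightness, no room has a grid point in its interior. Hence each of the $(W+1)(H+1)$ grid points is assigned exactly once. Replace each point by the unit square centered there, and let the module of a node consist of the squares of its segments.

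Consider an edge $st$ of $Q(N)$. The common point of the two segments is assigned to one of them, say $t$, and is an end of $s$. The next grid point along $s$ is assigned to $s$, unless $s$ is a non-wall segment of length one. In that case $s$ has just two neighbors $t$ and $t'$, and the next point is assigned to $t'$. Also $n\ge4$ in that case, so $G$ has minimum degree at least three, and $s$ has the same owner as $t$ or $t'$.

It follows that each module is a nonempty strip of unit thickness, possibly with a perpendicular strip ending on it. Thus it is an I-, L-, or T-module. It also follows that adjacent nodes have adjacent modules. There are no further adjacencies, since $G$ is maximal planar. Finally, the boundary squares belong to the walls, and hence to the exterior nodes.
\end{proof}

The {\em excess} of a frame $N$ is $\ex(N)=\sigma(N)-m$. Our goal is an excess of about $m/3$. A node owns at most one segment of each orientation, so a compressed placement has $W,H\le m+2$. In particular,
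\begin{equation}
\label{eq:trivial}
\ex(N)\le m+4 .
\end{equation}
Suppose that the networks substituted in Lemma~\ref{lem:many} are frames $N_e$ of triangulations with $m_e$ interior nodes. Using their compressed optimal placements, we get
\begin{equation}
\label{eq:many}
\sigma(N')\le W+H+\sum_{e\in Z}(m_e+2)+\max_{e\in Z}\ex(N_e).
\end{equation}

A {\em type} is a pair $(d,D)$, where $D$ is a set of exterior nodes and $d\in D$. A frame has this type if $d$ is the pivot of the exterior face and the exterior nodes outside $D$ are single. The remaining $|D|-1$ single nodes are called {\em spare}. We build frames by two operations.

\medskip\noindent{\bf Filling.}
For a triangle $T$ of $G$, let $\Gin(T)$ be the subgraph on and inside $T$, and let $\Gout(T)$ be $G$ without the nodes inside $T$. Take a frame of $\Gout(T)$ of type $(d,D)$. Let $d_T$ be the pivot of its room $T$, and let $X$ be a set of spare nodes on $T$. Any frame of $\Gin(T)$ of type $(d_T,X\cup\{d_T\})$ can be rotated so that the owners of its walls match the owners of the sides of the room, and then be substituted. Each node of $T$ other than $d_T$ is single in at least one of the two frames. So the result is a frame of $G$ of type $(d,D)$. Its spare nodes are those of the outer frame not in $X$, together with those of the inner frame.

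We say that $X$ is {\em handed} to $T$. The filling is {\em plain} if $X=\emptyset$. A plain filling adds exactly one segment of each orientation for each node inside $T$.

\medskip\noindent{\bf Lifting.}
Let $uv$ be an interior edge of $G$. Each triangle containing $uv$ encloses exactly one of the two faces at $uv$, and the triangles enclosing the same face are nested. The two outermost ones, say $uvx$ and $uvy$, are the {\em pockets} of $uv$. To {\em reduce} $uv$ is to delete the nodes inside both pockets and then contract $uv$ to a node $z$, merging the two pairs of parallel edges. This gives a smaller plane triangulation $G'$.

In a frame of $G'$, let the edges $zx$ and $zy$ correspond to the edges $sp$ and $s'q$ of the contact graph, where $z$ owns $s$ and $s'$. We undo the contraction by two splits.
\begin{itemize}
\item If $s=s'$, split $s$ along $p$ and $q$, and bridge the new room. One half goes to $u$ and the other to $v$, as the embedding dictates. If $z$ has a second segment, it stays with the half adjacent to it, and the bridge goes with the other half. If $z$ is single, the bridge may go with either half, so {\em we may choose which of $u$ and $v$ is single}.
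\item If $s\ne s'$, split $s$ along $p$ and $s'$ into $s_1$ and $s_2$. Then split $s'$ along $s_1$ and $q$ into $s'_1$ and $s'_2$, where $s'_2$ is the half adjacent to $s_2$. The pairs $\{s_1,s'_1\}$ and $\{s_2,s'_2\}$ inherit the edges on the two sides of the path $pss'q$, and they go to $u$ and $v$ accordingly. The edge $s_1s'_2$ represents $uv$.
\end{itemize}
For any legal directions, the result is a frame of $G$ with its two pockets emptied. The two new rooms are the pockets. On every old face, the pivot is unchanged, except that $z$ is replaced by the one of $u$ and $v$ on that face.

By induction, $G$ has a frame of type $(d,\{d\})$ for each exterior node $d$. For a triangle, take a single room. Otherwise, reduce any interior edge, lift a frame of $G'$ so that single exterior nodes stay single, and fill both pockets plainly. Hence plain fillings are always available.

The next lemma is the source of the constant $\frac43$.

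\begin{lemma}
\label{lem:annulus}
For each interior face $F$ and each type $(d,D)$, the triangulation $G$ has a frame $N$ of that type with all spare nodes on $F$ and
\[
\rho(N,F)\le m+\frac{m}{|D|}+1 .
\]
\end{lemma}
\begin{proof}
By Menger's theorem, there are three disjoint paths, possibly trivial, from the exterior nodes to the nodes of $F$. Choose each of them to be an induced path. Let $P_x$ start at the exterior node $x$, end at $x^*$, and have $\ell_x$ edges. The three lengths sum to at most $m$. Choose $g\in D$ with $\ell_g$ minimum, taking $g=d$ if possible. Then $\ell_g\le m/|D|$, and
\begin{equation}
\label{eq:switch}
g=d\quad\text{or}\quad\ell_d\ge1 .
\end{equation}
We prove the following claim for all such path systems and all $g\in D$ satisfying~(\ref{eq:switch}), by induction on the total length: there is a frame of type $(d,D)$ in which $g^*$ is the pivot of $F$, the spare nodes are the nodes $x^*$ with $x\in D\setminus\{g\}$, and $\rho(N,F)\le m+\ell_g+1$.

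There are two base cases. If $g=d$ and all paths are trivial, then $G$ is a triangle and a single room suffices. If $g\ne d$, $\ell_d=1$, and the other paths are trivial, take $N_4$ with $a=d$, $b=g$, and $v=d^*$. Fill its two rooms other than $F$ plainly. Lemma~\ref{lem:split}(3) gives $\rho(N,F)\le2+(m-1)$.

In every other case, some path $P_x$ can lose an edge without violating~(\ref{eq:switch}). Reduce its first edge if $x\notin D$, and its last edge if $x\in D$. A pocket of this edge has two corners on $P_x$, so one of the other paths lies entirely outside the pocket. Hence the pocket does not enclose $F$. No path has a node inside the pocket, because the corners through which it entered and left would be joined by a chord. Thus $F$ and the three induced paths survive, and the induction hypothesis gives a frame of the reduced graph. Let $z$ be the contracted node.
\begin{itemize}
\item If $x\notin D$, then $z$ is single and its segment is a wall. Lift so that $x$ is single.
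\item If $x\in D\setminus\{g\}$, then $z$ is single and its segment is a side of $F$. Lift so that $x^*$ is single.
\item If $x=g$, then both segments of $z$ are sides of $F$. Lift as described above.
\end{itemize}
Choose the directions by Lemma~\ref{lem:split}(2). In the first two cases we split an exposed segment and bridge, so $\rho$ grows by at most one. In the third case we either do the same or split two exposed segments, so $\rho$ grows by at most two. Now fill the pockets plainly. By Lemma~\ref{lem:split}(3), this adds at most one to $\rho$ for each node inside them. In all cases, $\rho$ grows by no more than $m+\ell_g$ does.
\end{proof}

\begin{lemma}
\label{lem:spare}
Let $(d,D)$ be a type, and let $F_1,\ldots,F_t$ with $t\le|D|-1$ be interior faces, not necessarily distinct. Then $G$ has a frame of this type with distinct spare nodes $z_1,\ldots,z_t$ such that $z_i$ lies on $F_i$.
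\end{lemma}
\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:annulus}, we may assume that $t=2$ and $F_1\ne F_2$. Then $|D|=3$ and $n\ge4$.

Suppose that $G$ has a separating triangle $T$. Apply the induction hypothesis to $\Gout(T)$, replacing each $F_i$ inside $T$ by $T$. Hand the corresponding spare nodes to $T$, and apply the induction hypothesis to $\Gin(T)$ and the faces $F_i$ inside it.

If $G$ has no separating triangle, then $n=4$ or $n\ge6$. For $n=4$, take $N_4$ with $a=d$. Both faces contain $v$, and at least one contains $c$. For $n\ge6$, there are at least twelve edges, so some interior edge lies on neither $F_1$ nor $F_2$. Its pockets are faces. Reduce it, apply the induction hypothesis, and lift. If the contracted node is $z_i$, choose the endpoint on $F_i$ to be single.
\end{proof}

\section{The floor-planning algorithm}
\label{sec:alg}
We can now state our main result.

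\begin{theorem}
\label{thm:main}
For every plane triangulation $G$ with $n\ge3$ nodes, one can compute in polynomial time a floor-plan such that
\begin{enumerate}
\item every module is an I-, L-, or T-module, and
\item the height and width sum to at most $\frac{4n}{3}+O(n^{12/13})$, and hence the area is at most $\frac49n^2+O(n^{25/13})$.
\end{enumerate}
\end{theorem}

Let $T$ be a triangle with at least one node inside. The {\em piece} of $T$ is obtained from $\Gin(T)$ by deleting the nodes inside all its other triangles. It is an induced subgraph, and it is a triangulation without separating triangles. The algorithm makes all pieces small by $o(n)$ reductions, finds a good frame for the reduced graph, and then undoes the reductions.

We use the following theorem of Lipton and Tarjan~\cite{LT}: for any $t\ge1$ and any $n$-node planar graph, one can find in polynomial time $O(n/\sqrt t)$ nodes whose removal leaves no component with more than $t$ nodes. Put $\tau=\lceil n^{1/2}\rceil$ and $r=\lceil n^{2/13}\rceil$.

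\medskip
\noindent{\bf Algorithm} {\sc TightPlan}$(G)$
\begin{description}
\item[Step 1.] Find a set $K$ of $O(n/\sqrt\tau)$ nodes, including the exterior nodes, such that each component of $G-K$ has at most $\tau$ nodes. Call the node sets of these components {\em clusters}. In each cluster $C$, find $O(|C|/\sqrt r)$ nodes whose removal leaves components of at most $r$ nodes. Let $S$ consist of $K$ and all these nodes.

\item[Step 2.] Call an edge $uv$ of the current graph {\em admissible} for a cluster $C$ if $u\in S$, $v\in S\cap C$, and no node of $K$ lies inside a pocket of $uv$. When such an edge is reduced, the contracted node keeps the name $u$. In one {\em round}, visit the clusters in turn and reduce one admissible edge for each cluster that has one. Perform rounds until no admissible edge remains. Let $G^*$ be the resulting graph.

\item[Step 3.] Build a frame of $G^*$ by Lemma~\ref{lem:pieces} below, with $|D|=3$.

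\item[Step 4.] Undo the rounds in reverse order. For each round, compute an optimal placement of the current frame. Lift all contractions of the round in reverse order, choosing directions by Lemma~\ref{lem:split}(1). Then fill all pockets of the round plainly.

\item[Step 5.] Compute an optimal placement of the resulting frame of $G$, and output the floor-plan of Lemma~\ref{lem:plan}.
\end{description}

\begin{lemma}
\label{lem:pieces}
Let $k\ge4$. A plane triangulation with $m$ interior nodes, all of whose pieces have at most $k$ nodes, has for each type $(d,D)$ a frame of that type with excess at most $m/|D|+O(k\log(m+2))$.
\end{lemma}
\begin{proof}
Define $\varepsilon(0)=2$ and $\varepsilon(m)=\varepsilon(\floor{5m/6})+3k+1$ for $m\ge1$. This function is nondecreasing and is $O(k\log(m+2))$. Put $j=|D|$. We obtain excess at most $m/j+\varepsilon(m)$ by induction on $m$. For $m=0$, take a single room.

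For $m\ge1$, choose an innermost triangle $T$, possibly the exterior one, with $m^*\ge5m/6$ nodes inside. Then $\Gout(T)$ has $\omega=m-m^*\le m/6$ interior nodes and $2\omega+1$ interior faces. Lemma~\ref{lem:annulus} gives it a frame $N$ of type $(d,D)$ with all $j-1$ spare nodes on $T$ and
\[
\rho(N,T)\le\omega+\omega/j+1 .
\]
Hand these nodes to $T$. It remains to frame $\Gin(T)$ with a prescribed type $(d^*,D^*)$, where $|D^*|=j$.

Let the piece of $T$ have $b$ interior nodes, where $1\le b\le k-3$. Let its interior faces be $F_1,\ldots,F_{2b+1}$, and let $m_i$ nodes lie inside $F_i$. Then $\sum_im_i=m^*-b$, and $m_i<5m/6$ by the choice of $T$. Put
\[
t_i=\floor{jm_i/m^*}.
\]
We have $\sum_it_i\le j-1$ and $m_i/(t_i+1)\le m^*/j$. By Lemma~\ref{lem:spare}, the piece has a frame of type $(d^*,D^*)$ in which disjoint sets of $t_i$ spare nodes can be handed to the faces $F_i$. By induction, each $F_i$ can then be filled with a frame of excess at most $m^*/j+\varepsilon(\floor{5m/6})$. Let $N^*$ be the resulting frame of $\Gin(T)$.

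Apply~(\ref{eq:many}) to the all-zero placement of the frame of the piece, with $Z$ consisting of all its rooms. Since $\sum_i(m_i+2)=m^*+3b+2\le m^*+3k$, we get
\[
\ex(N^*)\le m^*/j+\varepsilon(\floor{5m/6})+3k .
\]
Fill the room $T$ of $N$ with $N^*$ to obtain $N'$, and apply Lemma~\ref{lem:one}. In its first case,
\[
\ex(N')\le\ex(N^*)+\omega/j+1\le m/j+\varepsilon(m).
\]
In its second case, some tight placement has one dimension at most $2\omega+1$. After compression, the other dimension is at most $m+2$. Hence $\ex(N')\le2\omega+3\le m/3+3\le m/j+\varepsilon(m)$.
\end{proof}

\begin{lemma}
\label{lem:main}
Algorithm {\sc TightPlan} has the following properties.
\begin{enumerate}
\item Step~2 performs $O(n/\sqrt r)$ reductions in $O(\tau/\sqrt r)$ rounds.
\item Every piece of $G^*$ has $O(r|K|)$ nodes.
\item Undoing a round of $t$ reductions in Step~4 increases the excess by at most $3t+\tau+4$.
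\end{enumerate}
\end{lemma}
\begin{proof}
We first show that the clusters do not interfere with each other. Initially, no edge joins two clusters. Let $uv$ be admissible for $C$. By 3-connectivity, every component of the graph inside a pocket has a neighbor of $v$. It avoids $K$, so it lies in $C$. Thus the reduction deletes only nodes of $C$, and creates edges only within $C\cup K$. Consequently, no edge ever joins two clusters, and the nodes of other clusters keep their neighbors and their incident faces.

Statement 1. Each reduction for $C$ removes a node of $S\cap C$, so there are $O(|C|/\sqrt r)$ of them. It suffices to show that a cluster $C$ without admissible edges never acquires one. Reductions for other clusters create no edge at a node of $C$. A triangle with a corner in $C$ has all its corners in $C\cup K$. So if it has a node of $K$ inside, it survives those reductions and still has that node inside.

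Statement 2. Let $\Pi$ be a piece of $G^*$. Call an edge of $\Pi$ an {\em $S$-edge} if both its ends are in $S$, and let $\lambda$ be the number of $S$-edges. At most $3|K|+3$ of them have both ends in $K$ or are exterior edges of $\Pi$.

Any other $S$-edge $e$ is not admissible, so one of its pockets has a node of $K$ inside. The third corner of this pocket either belongs to $\Pi$ or lies inside one of the two faces of $\Pi$ at $e$. In the former case the pocket is itself a face of $\Pi$. In both cases, $e$ lies on an interior face of $\Pi$ with a node of $K$ inside. There are at most $|K|$ such faces, so $\lambda\le6|K|+3$.

Delete from the dual of $\Pi$ the edges crossing $S$-edges. At most $\lambda+1$ components remain. Each face of $\Pi$ meets at most one component of $\Pi-S$, and two faces sharing an edge that is not an $S$-edge meet the same one. Hence $\Pi-S$ has at most $\lambda+1$ components. Each has at most $r$ nodes, because reductions create no edge between nodes outside $S$. Every face of $\Pi$ contains an $S$-edge or an edge of $\Pi-S$. So $\Pi$ has at most $2\lambda+6r(\lambda+1)$ faces, and therefore $O(r|K|)$ nodes.

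Statement 3. Let the round turn $G_0$ into $G_1$. Every face within a pocket of a reduction for $C$ is incident with a node of $C$. These faces are untouched by the earlier reductions of the round, which belong to other clusters. Hence the $2t$ pockets of the round are already triangles of $G_0$, with the same, pairwise disjoint, interiors. We can therefore obtain $G_1$ by first emptying all these pockets and then contracting the $t$ edges in order.

Let $N_1$ be the frame of $G_1$. The liftings in Step~4 produce a frame of $G_0$ with the pockets emptied, whose $2t$ new rooms are the pockets. Let $Z$ be the set of these rooms. By Lemma~\ref{lem:split}(1), the optimal placement of $N_1$ becomes a placement of the same size that satisfies the hypothesis of Lemma~\ref{lem:many}.

Let $m_e\le\tau$ nodes lie inside the pocket $e$. By~(\ref{eq:trivial}) and~(\ref{eq:many}), the filled frame $N_0$ satisfies
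\[
\sigma(N_0)\le\sigma(N_1)+\sum_{e\in Z}m_e+4t+\tau+4 .
\]
The statement follows, since $G_0$ has $t+\sum_em_e$ more nodes than $G_1$.
\end{proof}

The main theorem follows by adding up these estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:main}(2), the pieces of $G^*$ have $O(rn/\sqrt\tau)=O(n^{47/52})$ nodes. By Lemma~\ref{lem:pieces}, the frame of Step~3 has excess at most $n/3+O(n^{47/52}\log n)$. By Statements~1 and~3 of Lemma~\ref{lem:main}, Step~4 adds
\[
O\bigl(n/\sqrt r+\tau^2/\sqrt r\bigr)=O(n^{12/13})
\]
to the excess. Since $\frac{47}{52}<\frac{12}{13}$, the final frame has $\sigma\le\frac{4n}{3}+O(n^{12/13})$. Lemma~\ref{lem:plan} gives a floor-plan with the required module types whose height and width sum to $\sigma+2$. Its area is at most $(\sigma+2)^2/4$.

The constructions in Section~\ref{sec:frame} and Lemma~\ref{lem:pieces} recurse on smaller triangulations with disjoint sets of interior nodes, and do polynomial work in each call. Optimal placements are computed $O(n)$ times by Lemma~\ref{lem:tight}(4). So the running time is polynomial.
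\end{proof}

\section{The worst-case area of floor-plans}
\label{sec:lower}
Let $A(n)$ be the least number such that every $n$-node plane triangulation has a floor-plan of area at most $A(n)$. Define $P(n)$ in the same way for the sum of height and width.

\begin{theorem}
We have $A(n)=(\frac49+o(1))n^2$ and $P(n)=(\frac43+o(1))n$. This holds both for arbitrary rectilinear modules and for I-, L-, and T-modules.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives the upper bounds. The lower bounds are due to Liao et al.~\cite{LLY}, and we recall the reason. Take a triangulation with $t=\floor{n/3}$ disjoint nested triangles. In any floor-plan, choose a unit square in a module of the innermost triangle. Moving from it to the left, or to the right, traces a walk in the graph that ends at an exterior node. Each of the two walks meets all the other $t-1$ triangles. So the width is at least $2t-1$, and the same holds for the height.
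\end{proof}

\section{Conclusion}
\label{sec:end}
We have shown that area $(\frac49+o(1))n^2$ suffices to floor-plan every plane triangulation with I-, L-, and T-modules, and that nested triangles are therefore asymptotically the worst case. Three questions remain open. We have not determined the lower-order term, and we do not know whether height plus width $\frac{4n}{3}+O(1)$ is always attainable. We do not know whether the optimal constant can be reached in linear time. Finally, our bound controls the sum of the two dimensions, and it would be interesting to know whether both can always be kept below $\frac{2n}{3}+o(n)$ at once.

\end{document}
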